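# Nahm Data, String Webs and the Charges of 1/4-BPS States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electric charges of classical 1/4-BPS dyons in ${\cal N}=4$ $SU(N)$ supersymmetric Yang-Mills theory are studied for every $N$ and every magnetic charge. When the symmetry breaking is maximal, the closure of the set of these charges is shown to be exactly the set of charges of string webs. The greatest lower bound on the electric mass is calculated for any symmetry breaking. For $SU(3)$ broken to $U(2)$, with any number of monopoles, the center of the massless monopoles is confined by a potential which grows at least linearly.

## 1 Introduction

In ${\cal N}=4$ supersymmetric Yang-Mills theory, a 1/4-BPS dyon is built from a BPS monopole, with Higgs field $b$, by solving a covariant Laplace equation for a second Higgs field $a$ [1]. Once the vacuum is fixed, the electric charge and the electric part of the mass are functions on the monopole moduli space. Deciding which dyons exist means finding the range of these functions.

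String theory predicts this range. A 1/4-BPS state should be a planar web of strings ending on D3-branes, and it should disappear when the web does [2, 3]. Bergman and Kol made this proposal for all $N$ and all charges. They left it open whether the states exist in the field theory, and whether they are absent beyond marginal stability.

The prediction has been tested in special cases. Lee and Yi confirmed it for $(1,1)$-monopoles [1], and there are spherically symmetric solutions of higher charge [4]. Tong expressed the electric mass through the moduli space metric [5]. This settles the case of distinct monopoles, where the metric is explicit [6, 7]. Houghton and Lee derived a formula for the electric mass in terms of Nahm data and applied it to the $(2,[1])$-monopole [8]. They located the minimum with a numerical plot and an axially symmetric limit, and found that it agrees with string theory. They also found a linear potential for the massless monopole in two limits. Later work recovers webs in an abelian approximation [9] and develops the general semiclassical framework [10]. As far as we know, the range has not been found for general charges, where neither the metric nor the Nahm data are explicit.

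In this paper, we find the range without solving the Nahm equations. For maximal symmetry breaking, every 1/4-BPS dyon has the charges of a string web, and the charges of every web are a limit of charges of dyons. In a generic vacuum with all types of monopole present, a dense open set of web charges is attained exactly. We also obtain sharp bounds on the electric mass. These prove the minimum observed in [8] and extend it to all $SU(N)$ monopoles. Finally, the linear confinement found in [8] is extended to the whole moduli space and to higher charges.

Several of the tools are borrowed. The Nahm formulation of 1/4-BPS states is that of [1, 8]. Hashimoto read the eigenvalues of the extra Nahm matrix as bent strings in a charge two example [11]. The gluing method is due to Taubes [12], and the positivity argument in subsection 2.1 is the Beurling-Deny criterion [13]. The rearrangement in subsection 4.2 has a mechanical relative: a web of cables under tension can be replaced by one which joins its terminals in pairs [14]. That replacement does not respect the quantization of magnetic charge, which is essential here.

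Section 2 treats 1/4-BPS configurations in the field theory and derives the mass bounds. In section 3, the Nahm formulation is shown to imply a convexity property. This is used in section 4 to prove the correspondence with string webs. Section 5 applies the results to $SU(3)$, and section 6 contains some closing remarks.

## 2 1/4-BPS configurations

The fields are hermitian and the coupling is set to one. We write $A_4=b$, $D_\mu u=\partial_\mu u-i[A_\mu,u]$ with $\partial_4=0$, and $|u|^2={\rm tr}\,u^\dagger u$. The two BPS equations are

$$B_i=D_ib,\qquad D_\mu D_\mu a=0, \tag{2.1}$$

and at large distances

$$b\simeq{\rm diag}\Big(s_I+\frac{n_I}{2r}\Big),\qquad a\simeq{\rm diag}\Big(a_I+\frac{q_I}{2r}\Big),\qquad s_1\le\dots\le s_N. \tag{2.2}$$

The traces of $a$ and $b$ are constant and there is no need to remove them. Put

$$n_I=k_I-k_{I-1},\qquad q_I=Q_I-Q_{I-1},\qquad \mu_I=s_{I+1}-s_I,$$

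with $k_0=k_N=Q_0=Q_N=0$. In units of $g=4\pi$, the integer $k_I$ and the real number $Q_I$ are the magnetic and electric charges along the $I$th simple root. The symmetry breaking is called maximal if every $\mu_I$ is positive. The electric mass is $gE$, where

$$E=-\sum_Ia_Iq_I=\sum_IQ_I(a_{I+1}-a_I). \tag{2.3}$$

Outside a ball, a monopole has the form $A^D+\alpha$. Here $A^D$ is the diagonal Dirac monopole determined by the $s_I$ and $n_I$, and $\alpha$ and $D\alpha$ are $O(r^{-2})$. When the breaking is not maximal, we admit all solutions for which $\alpha$ and $D\alpha$ are square integrable.

### 2.1 The electric mass as a sum of squares

Let $\hat a={\rm diag}(a_I)$. Call a hermitian field $u$ a trial field if $Du\in L^2$ and $u-\hat a\in L^6$ near infinity. By the Kato and Sobolev inequalities, the difference $\xi$ of two trial fields satisfies

$$\|\xi\|_6\le C\|D\xi\|_2, \tag{2.4}$$

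with $C$ independent of the gauge field. Hence $\|Du\|_2$ has a unique minimizer, and this is the field $a$. Integrating by parts gives

$$E(a_1,\dots,a_N)=\frac1{2\pi}\min_u\|Du\|_2^2,\qquad q_I=-\frac12\frac{\partial E}{\partial a_I}. \tag{2.5}$$

Thus each monopole defines a quadratic form $E$ in the $a_I$.

Let $\phi$ be a real function with $|\phi(y)-\phi(y')|\le|y-y'|$. If hermitian matrices $u$ and $u'$ have eigenvalues $y_j$, $y'_l$ and unit eigenvectors $e_j$, $e'_l$, then

$$|\phi(u)-\phi(u')|^2=\sum_{j,l}\big(\phi(y_j)-\phi(y'_l)\big)^2|e_j^\dagger e'_l|^2\le|u-u'|^2 .$$

Since $\phi$ commutes with gauge transformations, $|D_\mu\phi(u)|\le|D_\mu u|$ for each $\mu$. Therefore

$$E\big(\phi(a_1),\dots,\phi(a_N)\big)\le E(a_1,\dots,a_N). \tag{2.6}$$

If $\phi$ is the truncation to the interval spanned by the $a_I$, uniqueness of the minimizer shows that the eigenvalues of $a(x)$ lie in that interval.

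Now take $\phi(y)=|y|$, with $a_I=1$, $a_J=-1$ and the other entries zero. Then (2.6) says that the coefficient of $a_Ia_J$ in $E$ is not positive. Also, $E$ is unchanged when a constant is added to all the $a_I$. It follows that

$$E=\sum_{I<J}\gamma_{IJ}(a_I-a_J)^2,\qquad \gamma_{IJ}\ge0. \tag{2.7}$$

If $a_I=s_I$ for all $I$, the minimizer is $b$ itself and so $q_I=n_I$. Define $f_{IJ}=\gamma_{IJ}(s_J-s_I)$ for the pairs with $s_I<s_J$. Then

$$f_{IJ}\ge0,\qquad \sum_Jf_{IJ}-\sum_Jf_{JI}=n_I, \tag{2.8}$$

and

$$E=\sum_{s_I<s_J}f_{IJ}\frac{(a_J-a_I)^2}{s_J-s_I}+\sum_{I<J,\ s_I=s_J}\gamma_{IJ}(a_I-a_J)^2. \tag{2.9}$$

The conditions (2.8) define the polytope of flows on an acyclic directed graph. Its vertices are integral, because the incidence matrix of a directed graph is totally unimodular [15]. An integral flow is a way of writing the magnetic charge as a sum of massive positive roots.

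### 2.2 Well-separated monopoles

We need the following fact.

*Take finitely many monopoles with the same $s_I$, with $\alpha^j$ and $D\alpha^j$ of order $r^{-2}$, and with quadratic forms $E^j$. There are monopoles whose magnetic charge is the sum of theirs and whose quadratic form is arbitrarily close to $\sum_jE^j$.*

Write $\Theta=B-Db$ for the error in the first BPS equation, and let $\|\cdot\|_*=\|\cdot\|_{6/5}+\|\cdot\|_2$. A star between two fields denotes a pointwise bilinear expression. Let $\chi$ be a cutoff equal to one for $r<\rho$ and zero for $r>2\rho$, scaled so that $\|d\chi\|_3$ is independent of $\rho$.

First replace $\alpha^j$ by $\chi\alpha^j$. The error is

$$d\chi*\alpha^j+(\chi^2-\chi)\,\alpha^j*\alpha^j,$$

and its norm $\|\cdot\|_*$ tends to zero as $\rho\to\infty$. Next, center the truncated monopoles at points at least $R\gg\rho$ apart, and add their Dirac fields outside the balls of radius $2\rho$. Near each center, switch off the Dirac fields of the other monopoles in the shell $2\rho<r<3\rho$. For fixed $\rho$ this adds an error of order $1/R$, supported in the shells. The result is a configuration $A^0$ with the required magnetic charge, with uniformly bounded curvature, and with $\|\Theta\|_*$ as small as we like.

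Let $\cal D$ be the operator formed from the linearized first BPS equation and the background gauge condition at $A^0$. Then $A^0+\delta$ is a monopole if ${\cal D}\delta+\delta*\delta=-\Theta$. The Weitzenböck formulas give

$$\|{\cal D}^\dagger\xi\|_2^2\ge\|D\xi\|_2^2-C\|\Theta\|_{3/2}\|\xi\|_6^2,\qquad \|D\delta\|_2^2\le\|{\cal D}\delta\|_2^2+C\|\delta\|_2^2 .$$

By (2.4), the first expression is at least $\frac12\|D\xi\|_2^2$ when $\Theta$ is small. So ${\cal D}{\cal D}^\dagger\xi=\eta$ can be solved whenever $\|\eta\|_*$ is finite, and $\delta={\cal D}^\dagger\xi$ obeys

$$\|\delta\|_{H^1}:=\|\delta\|_2+\|D\delta\|_2\le C\|\eta\|_* .$$

The Sobolev inequality also gives $\|\delta*\delta'\|_*\le C\|\delta\|_{H^1}\|\delta'\|_{H^1}$. The constants do not depend on $\rho$ or $R$. The contraction mapping theorem now provides a solution with $\|\delta\|_{H^1}\le C\|\Theta\|_*$, which is smooth by elliptic regularity.

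For maximal breaking, this solution has the usual asymptotics. Indeed, $A^0$ is abelian outside a compact set, so the off-diagonal part of $\delta$ obeys a massive equation there and decays exponentially. The diagonal part is then square integrable and harmonic up to exponentially small terms, and so is $O(r^{-2})$.

It remains to calculate $E$. Let $a^j$ be the minimizer for the $j$th monopole. Let $U$ be $\hat a+\chi(a^j-\hat a)$ near the $j$th center and $\hat a$ elsewhere. In the background $A^0$, we have $DU=Da^j$ on the $j$th ball of radius $\rho$. The $L^2$ norm of $DU$ outside these balls tends to zero as $\rho\to\infty$. Hence $\|DU\|_2^2\to2\pi\sum_jE^j$.

Let $\chi_j$ be a cutoff about the $j$th center at half the scale of $\chi$. Then $\langle Da^j,D(\chi_j\xi)\rangle=0$ for any variation $\xi$, and so

$$|\langle DU,D\xi\rangle|\le o(1)\,\|D\xi\|_2+\sum_j\|Da^j\|_{L^2(r>\rho/2)}\big(\|D\xi\|_2+\|d\chi_j\|_3\|\xi\|_6\big)=o(1)\,\|D\xi\|_2 .$$

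Thus $U$ is within $o(1)$ of the minimizer for $A^0$ in the energy norm. Finally, minimizers are bounded pointwise, so adding $\delta$ changes $\sqrt E$ by at most $C\|\delta\|_2\max|a_I|$. This proves the statement.

For a compact family of monopoles, the estimates are uniform. The glued solution then depends continuously on the parameters, since it is the fixed point of a uniform contraction.

### 2.3 Bounds on the electric mass

Embed the $SU(2)$ one-monopole in rows and columns $I$ and $J$. In this block $a$ is a linear function of $b$, so $E=(a_J-a_I)^2/(s_J-s_I)$. Gluing such monopoles approaches every integral flow, with the last sum in (2.9) tending to zero. Together with (2.8) and (2.9), this gives the following.

*For any magnetic charge and any symmetry breaking,*

$$\inf E=\min_f\sum_{s_I<s_J}f_{IJ}\frac{(a_J-a_I)^2}{s_J-s_I}, \tag{2.10}$$

*where the infimum is over all monopoles and the minimum is over the finitely many integer solutions of (2.8). For maximal symmetry breaking,*

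$$\sup E=\sum_Ik_I\frac{(a_{I+1}-a_I)^2}{\mu_I}. \tag{2.11}$$

In (2.11), the maximizing flow uses only simple roots, by the Cauchy-Schwarz inequality.

## 3 The Nahm formulation

In this section and the next, the symmetry breaking is maximal. The moduli space of monopoles is then connected and is diffeomorphic to the moduli space of Nahm data [16, 17].

In the gauge $T_0=0$, Nahm data are hermitian $k_I\times k_I$ matrices on $(s_I,s_{I+1})$ with

$$T_i'=i[T_j,T_k], \tag{3.1}$$

where $(i\,j\,k)$ is a cyclic permutation of $(1\,2\,3)$. If $n_I\ne0$, the larger matrices at $s_I$ split into a continuing block and a pole block. The continuing block matches the smaller matrices. The pole block has size $|n_I|$ and is bounded apart from a simple pole, whose residues form an irreducible representation of $\mathfrak{su}(2)$. The off-diagonal blocks are bounded. If $n_I=0$, the whole matrix continues, with a jump $\frac12{\rm tr}_2(\sigma_iw_Iw_I^\dagger)$. Here $w_I\in\mathbb C^{k_I}\otimes\mathbb C^2$ and ${\rm tr}_2$ is the trace over $\mathbb C^2$.

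The formula of Houghton and Lee [8] can be written as

$$E=\min_p\Big\{\int\Big(|p'|^2+\sum_i|[T_i,p]|^2\Big)ds+\sum_{n_I=0}\big|(p(s_I)-a_I)w_I\big|^2\Big\}. \tag{3.2}$$

The matrix $p(s)$ is hermitian and has the same size as the $T_i$. At $s_I$ it is block diagonal, continuous on the continuing block, and equal to $a_I$ on the pole block. The minimizer satisfies

$$p''=\sum_i[T_i,[T_i,p]]. \tag{3.3}$$

On the continuing block, $p'$ is continuous if $n_I\neq0$. If $n_I=0$, it jumps by

$$\Delta p'=\tfrac12\big\{p(s_I)-a_I,\ {\rm tr}_2\,w_Iw_I^\dagger\big\}. \tag{3.4}$$

By (3.3), ${\rm tr}\,p$ is linear on each interval. Shift all the $a_J$ with $J>I$ by the same amount, and shift $p$ by a multiple of the identity which is switched on inside $(s_I,s_{I+1})$. Comparing with (2.5) gives

$$Q_I={\rm tr}\,p'\qquad\text{on }(s_I,s_{I+1}). \tag{3.5}$$

### 3.1 The charges from the ADHMN construction

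In [8], formula (3.2) was obtained from the isometry between monopoles and Nahm data. The isometry is not needed, because (3.5), which is equivalent to (3.2), can be read from the fields. This uses two known results.

The first is the construction of $a$ [1, 8]. Let $v_1,\dots,v_N$ be an orthonormal basis of solutions of the ADHMN equation. Each consists of a function of $s$ and one complex number for each jump. Then $a_{IJ}=\langle v_I,\hat pv_J\rangle$ solves the second BPS equation. Here $\hat p$ acts as $p\otimes{\bf 1}_2$ on the function and as $a_I$ on the number at $s_I$.

The second is the standard approximation at large $r$ [16, 18]. The basis can be chosen so that $v_I$ differs by $O(1/r)$ in norm from a vector $v_I^0$ concentrated near $s_I$. Let $t=|s-s_I|$.

- If $n_I\ne0$, then $v_I^0$ lies in the pole block. It is proportional to $t^{(|n_I|-1)/2}e^{-rt}$ times the highest weight vector for the direction of $x$.
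- If $n_I=0$, its number at $s_I$ is one. Its function is $e^{-rt}$ times one of the two spin components of $w_I$ on each side of $s_I$, up to sign.

In both cases $\|(\hat p-a_I)v_I^0\|=O(r^{-1/2})$. So replacing $v_I$ by $v_I^0$ changes $a_{II}-a_I=\langle v_I,(\hat p-a_I)v_I\rangle$ by $O(r^{-3/2})$.

Let $\tilde q_I$ be the jump in ${\rm tr}\,p'$ at $s_I$. If $n_I=0$, we get

$$a_{II}-a_I=\frac{w_I^\dagger(p(s_I)-a_I)w_I}{2r}+o(1/r),$$

and the numerator is $\tilde q_I$ by (3.4). If $n_I\ne0$, averaging over the direction of $x$ replaces $p-a_I$ by its normalized trace over the pole block, by Schur's lemma. Since $p'$ is continuous on the continuing block, this normalized trace is $\tilde q_It/|n_I|+o(t)$. The mean of $t$ in the state $v_I^0$ is $|n_I|/2r$, so the average of $a_{II}-a_I$ is again $\tilde q_I/2r+o(1/r)$. Hence $q_I=\tilde q_I$, which is (3.5).

### 3.2 The eigenvalues of $p$

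Let $y_1(s)\ge\dots\ge y_{k_I}(s)$ be the eigenvalues of $p$ on $[s_I,s_{I+1}]$, and let $\Lambda_l=y_1+\dots+y_l$. They are continuous and have three properties.

1. At $s_I$, the longer list of values is the shorter list with $a_I$ adjoined $|n_I|$ times.
2. On each interval, every $\Lambda_l$ is convex, and the full sum is linear with slope $Q_I$.
3. If $y_l(s_I)>a_I$, then $\Lambda_l$ is convex across $s_I$. Likewise, the sum of the $l$ smallest values is concave across $s_I$ if these are all less than $a_I$.

Property 1 is the boundary condition on $p$. For property 2, fix $s_0$ inside an interval. Let $\Pi$ be the projector onto eigenvectors of $p(s_0)$ belonging to $y_1,\dots,y_l$. Then $\Lambda_l(s)\ge{\rm tr}\,\Pi p(s)$, with equality at $s_0$. In an eigenbasis of $p(s_0)$, equation (3.3) gives

$$({\rm tr}\,\Pi p)''(s_0)=2\sum_i\sum_{j\le l<j'}|(T_i)_{jj'}|^2\,(y_j-y_{j'})\ge0 .$$

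A continuous function which is touched from below at every point by a function with non-negative second derivative there is convex. The statement about the full sum is (3.5).

For property 3, take $s_0=s_I$. Since $y_l(s_I)>a_I$, the projector $\Pi$ lies in the continuing block, and $\Lambda_l\ge{\rm tr}\,\Pi p$ on both sides of $s_I$. If $n_I\neq0$, the derivative of ${\rm tr}\,\Pi p$ is continuous. If $n_I=0$, it jumps by $w_I^\dagger\Pi(p-a_I)w_I\ge0$. In either case the slope of $\Lambda_l$ cannot decrease at $s_I$. The concavity statement follows on replacing $p$ by $-p$.

Any ordered collection of continuous functions with properties 1 to 3 will be called a *profile* of charge $Q$, and the functions will be called strands.

## 4 The string theory of $SU(N)$ dyons

Place D3-branes at the points $(a_I,s_I)$ of the $(y,s)$-plane. A *string web* is a finite collection of straight oriented strings. Each string carries a charge $(Q,k)$, with $k$ an integer, and this charge is a positive multiple of the direction vector of the string. Charge is conserved at every junction away from the branes, and the net charge leaving the $I$th brane is $(q_I,n_I)$.

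These are the supersymmetric webs of [3], with the electric charge unquantized as it is in the classical field theory. Disconnected and marginal webs are included. We orient each string upwards, or to the right if it is horizontal. The horizontal strings are the fundamental strings.

Fix the $a_I$, the $s_I$ and the magnetic charge. Let $\cal F$ be the set of electric charges $(Q_1,\dots,Q_{N-1})$ of 1/4-BPS dyons, and let $\cal W$ be the set of electric charges of string webs. The main result of this paper is the following.

*For every $N$ and every magnetic charge, with maximal symmetry breaking,*

$$\overline{\cal F}={\cal W}. \tag{4.1}$$

*If every $k_I$ is positive and no three branes are collinear, then $\cal F$ contains a dense open subset of $\cal W$.*

We have seen that a dyon gives a profile with the same charge. In the next three subsections we show that a web also gives a profile, that a profile can be rearranged into a web of a simple kind, and that the charges of these simple webs are limits of charges of dyons.

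### 4.1 From webs to profiles

Count a string of magnetic charge $k$ as $k$ coincident strands. Conservation of magnetic charge shows that there are $k_I$ strands between heights $s_I$ and $s_{I+1}$, and that property 1 holds. A strand carries electric charge equal to its slope $dy/ds$. Thus $\Lambda_l'$ is the electric charge on the $l$ rightmost strands, and the full sum has slope $Q_I$.

At a given height, let $\kappa_j$ be the increase in the slope of $y_j$. Because the strands are ordered both above and below this height,

$$y_j=y_{j+1}\quad\Longrightarrow\quad\kappa_j\ge\kappa_{j+1}. \tag{4.2}$$

We need $\kappa_1+\dots+\kappa_l\ge0$, provided $y_l>a_I$ when the height is $s_I$. Suppose first that $y_l$ is the last of the strands through its point. By conservation of electric charge, the sum is the charge on the horizontal strings just to the left of that point, and this is non-negative. For other values of $l$, (4.2) shows that the partial sums are concave along a group of coincident strands. They are non-negative at both ends of the group, and so throughout.

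The mirror argument applies to the left of a brane. Hence a web gives a profile with the same charge.

### 4.2 From profiles to combs

A *comb* is a single polygonal strand from a brane $I$ to a brane $J>I$ which bends only at the heights $s_L$ with $I<L<J$, and whose slope increases there by

$$\kappa=c_L\big(y(s_L)-a_L\big),\qquad 0\le c_L<\infty. \tag{4.3}$$

Joining each corner to the $L$th brane by a fundamental string of charge $|\kappa|$ makes it a string web. We now show that every profile has the same charges as a union of combs.

Replace each strand by its chord on each interval. This preserves the ordering, properties 1 to 3, and the $Q_I$. A polygonal profile of this kind is specified by finitely many numbers, the values of its strands at the ends of the intervals, and the conditions on these numbers are closed.

The numbers are also bounded. If the largest exceeded every $a_I$, property 3 would force $y_1$ to stay constant all the way up to $s_N$, contradicting property 1. The smallest is bounded in the same way. So the polygonal profiles form a compact set. Among those with the given charge $Q$, choose one which maximizes the sum of the squares of these numbers.

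Fix a height $s_I$, and consider the strands which lie strictly to the right of $a_I$ there. Property 3 says that

$$S_l=\kappa_1+\dots+\kappa_l\ge0$$

for these strands. We claim that each $\kappa_j$ is non-negative.

Suppose not, and let $j'$ be the first index with $\kappa_{j'}<0$. Since $S_{j'}\ge0$, there is an earlier index with positive $\kappa$. Let $j$ be the last such index. Now lower $j$ to the first of the strands through its point, and raise $j'$ to the last of the strands through its point. By (4.2), the sequence $\kappa_j,\dots,\kappa_{j'}$ consists of positive terms, then possibly zeros, then negative terms. Since $S_{j-1}\ge0$ and $S_{j'}\ge0$, it follows that

$$S_l>0\qquad\text{for } j\le l<j'. \tag{4.4}$$

Move $y_j(s_I)$ to the right by a small amount $\epsilon$, and move $y_{j'}(s_I)$ to the left by the same amount. The choice of $j$ and $j'$ ensures that the ordering is preserved. The value $\Lambda_l(s_I)$ increases by $\epsilon$ for $j\le l<j'$ and is unchanged for other $l$. In particular, the $Q_I$ are unchanged.

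Property 3 still holds at $s_I$, by (4.4). It still holds at $s_{I\pm1}$, because sums of rightmost strands at $s_I$ have not decreased and sums of leftmost strands have not increased. So we have another polygonal profile of charge $Q$ with a larger sum of squares. This contradiction proves the claim.

In the same way, $\kappa\le0$ for every strand strictly to the left of $a_I$. Cut the strands wherever they touch a brane. Each of the resulting pieces satisfies (4.3), and so is a comb.

It follows that profiles, unions of combs and string webs all have the same set of charges $\cal W$. This set is closed, since the polygonal profiles form a compact set. By subsection 3.2, ${\cal F}\subset{\cal W}$.

### 4.3 From combs to dyons

Given a comb from $I$ to $J$, take the $(1,\dots,1)$-monopole embedded in rows and columns $I,\dots,J$, with jump data $|w_L|^2=c_L$. Its Nahm data are constant $1\times1$ matrices, and neighboring constituents are a distance $c_L/2$ apart. Equation (3.3) says that $p$ is piecewise linear, and (3.4) is exactly (4.3). Thus $p$ is the comb, and the dyon has the charges of the comb.

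For a union of combs, glue the corresponding monopoles as in subsection 2.2. The quadratic forms add in the limit, and by (2.5) so do the electric charges. Hence ${\cal W}\subset\overline{\cal F}$, which completes the proof of (4.1).

Now suppose that every $k_I$ is positive and that no three branes are collinear. The symmetry of the form $E$ gives $\sum s_Iq_I=\sum a_In_I$, so $\cal F$ and $\cal W$ lie in an affine space of dimension $N-2$.

A comb ending on the $L$th brane, together with one starting there, is the limit $c_L\to\infty$ of a single comb. So it is enough to consider unions in which each height $s_L$, with $1<L<N$, is crossed by some comb. Choose one such comb for each $L$, and let $\bar y_L$ be its position at that height.

The difference $\bar y_L-a_L$ is a rational function of the constants $c$. It is non-zero when they all vanish, since the comb is then straight. It is therefore non-zero for generic positive constants. By (3.2), $\partial E/\partial c_L=(\bar y_L-a_L)^2$, and so

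$$\frac{\partial q_J}{\partial c_L}=-(\bar y_L-a_L)\frac{\partial(\bar y_L-a_L)}{\partial a_J}. \tag{4.5}$$

The $N-2$ linear forms $\bar y_L-a_L$ in the variables $a_J$ are independent. To see this, note that $\bar y_L$ is a weighted average of the $a_J$, with positive weight on the top brane of its comb. If all the forms vanish, the last index at which $a_J$ is maximal must be $1$ or $N$, and the same is true of the minimum. So $a_1=a_N=0$ forces every $a_J$ to vanish.

Thus (4.5) has rank $N-2$ for generic constants, and the chosen $c_L$ are local coordinates on the affine space of charges. On a small closed ball in these coordinates, the charge of the glued dyon is continuous and uniformly close to the charge of the combs. By Brouwer's theorem, its image contains a neighborhood of the charge at the center of the ball. The union of these neighborhoods is the required dense open subset.

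## 5 The dyons of $SU(3)$ gauge theory

### 5.1 The $(k_1,k_2)$ case

For maximal breaking, a solution of (2.8) has one parameter $f=f_{13}$, with $0\le f\le\min(k_1,k_2)$. Write $t_{IJ}=(a_J-a_I)/(s_J-s_I)$. Then

$$Q_1=(k_1-f)t_{12}+ft_{13},\qquad Q_2=(k_2-f)t_{23}+ft_{13}. \tag{5.1}$$

Both ends of the range of $f$ are approached by gluing, and the moduli space is connected. So every value between them is attained.

Suppose that $k_1\ge k_2\ge1$ and that the branes are not collinear. Then

$$\frac{k_2(k_1-k_2)\mu_2}{\mu_1+\mu_2}\ \le\ \frac{k_1Q_2-k_2Q_1}{t_{23}-t_{12}}\ \le\ k_1k_2, \tag{5.2}$$

and there is a dyon for every value strictly between the limits. At the upper limit the web consists of straight strings from the first brane to the second and from the second to the third. At the lower limit all the strings run straight from the first brane.

For $(1,1)$, the upper limit is the critical charge of Lee and Yi [1]. When $k_1>k_2$ there is a non-zero minimum as well as a maximum. The minimum found in [8] is the limit of the lower bound as $\mu_2\to0$.

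### 5.2 The $(k,[m])$ case

Now let $s_2=s_3$ and $\mu=s_2-s_1$. Consider $k$ massive monopoles and $m$ massless ones, with $1\le m\le k/2$. Equation (2.8) has the single solution $f_{12}=k-m$, $f_{13}=m$. Therefore

$$E=\frac{(k-m)(a_2-a_1)^2+m(a_3-a_1)^2}{\mu}+\gamma\,(a_3-a_2)^2, \tag{5.3}$$

where $\gamma=\gamma_{23}\ge0$, and the infimum of $\gamma$ is zero. The first term describes $k$ straight strings. The second describes a fundamental string between the second and third branes.

For the $(2,[1])$-monopole of Dancer [19], take $(a_1,a_2,a_3)=(0,\nu/2,-\nu/2)$. The electric mass is then at least $g\nu^2/2\mu$ everywhere on the moduli space. This proves the minimum which was inferred in [8].

We now show that $\gamma$ confines the massless monopoles. The Nahm data are $k\times k$ matrices on $(0,\mu)$, with an irreducible pole at $0$. At $\mu$ they are bounded apart from irreducible poles in two diagonal blocks, of sizes $k-m$ and $m$ [19, 20]. As in [8], the electric mass of the resulting monopoles is given by (3.2), with $p(0)=a_1$ and with $p(\mu)$ equal to $a_2$ and $a_3$ on the two blocks.

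Let $P_0$ be the projector onto the second block. The center of the massless monopoles is

$$X_i=\frac1m\lim_{s\to\mu}{\rm tr}\,P_0T_i .$$

The limit exists because the derivative of the trace involves only the bounded off-diagonal blocks. For $(2,[1])$, this is the position of the massless monopole used in [8].

The massive monopoles are located by their spectral lines, of which there are $k$ in each direction. In the $x_3$ direction they are $x_1+ix_2=z_j$, where the $z_j$ are the eigenvalues of $\beta=T_1+iT_2$. These are constant because $\beta'=[\beta,T_3]$. In each direction, take the distance from $X$ to the nearest line which is the centroid of $m$ of the spectral lines. Let $d$ be the supremum of this distance over all directions.

*There is a constant $C_k$, depending only on $k$, such that throughout the moduli space*

$$\gamma\ \ge\ \frac d{C_k}-\frac m\mu. \tag{5.4}$$

In particular, if the spectral lines all meet the ball of radius $r_0$ about the origin, then $d\ge|X|-r_0$. So the potential grows at least linearly with $|X|$.

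To prove (5.4), let $p$ be the minimizer for $(a_1,a_2,a_3)=(0,0,1)$. Its energy is $\varepsilon=\gamma+m/\mu$, and $p(\mu)=P_0$. Put $\ell=1/(16\varepsilon)\le\mu/16$. On $(\mu-\ell,\mu)$,

$$|p-P_0|\le\sqrt{\ell\varepsilon}=\tfrac14,$$

so the top $m$ eigenvalues of $p$ are separated from the rest by at least $1/2$. Their spectral projector $P(s)$ therefore satisfies $|P'|\le2|p'|$ and $|[T_i,P]|\le2|[T_i,p]|$.

Let $Z_i={\rm tr}\,PT_i$. The Nahm equation gives

$$Z_1'={\rm tr}\,P'T_1+i\,{\rm tr}\,P[T_2,T_3],$$

and both terms involve only the parts of the $T_i$ which are off-diagonal with respect to $P$. Hence

$$|Z_1'|\le|P'|\,|[T_1,P]|+|[T_2,P]|\,|[T_3,P]|\le2\Big(|p'|^2+\sum_i|[T_i,p]|^2\Big),$$

and similarly for $Z_2$ and $Z_3$.

As $t=\mu-s\to0$, we have $|P-P_0|=o(\sqrt t)$. The diagonal blocks of $P-P_0$ are quadratic in this difference, so they are $o(t)$ and the poles do not contribute to the limit of $Z_i$. Thus $Z_i\to mX_i$, and

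$$|Z_i(s)-mX_i|\le2\varepsilon\qquad\text{on }(\mu-\ell,\mu). \tag{5.5}$$

There is a point $s_*\in(\mu-\ell,\mu-\ell/2)$ at which the integrand of (3.2) is at most $2\varepsilon/\ell=32\varepsilon^2$. At this point, $\beta$ is within a constant times $\varepsilon$ of the block diagonal matrix

$$\beta_1=P\beta P+(1-P)\beta(1-P).$$

The matrix $\beta(s_*)$ is also close to a normal matrix. Let $h=|\beta|^2-\sum_j|z_j|^2$. Differentiating (3.1) gives $T_i''=\sum_j[T_j,[T_j,T_i]]$, and so $h''\ge|[\beta,\beta^\dagger]|^2$. Henrici's inequality [21] states that $h^2\le K|[\beta,\beta^\dagger]|^2$, with $K=(k^3-k)/12$. Therefore $h''\ge h^2/K$.

Let $\lambda=\ell/2$. The function $24K\lambda^2/\big(\lambda^2-(s-s_*)^2\big)^2$ satisfies the reverse inequality and diverges at $s_*\pm\lambda$. By comparison, $h(s_*)\le24K/\lambda^2$. In Schur form, $\beta(s_*)$ differs by $\sqrt{h(s_*)}$ from a diagonal matrix $\beta_0$ with entries $z_j$. So $|\beta_1-\beta_0|$ is at most $\varepsilon$ times a constant depending only on $k$.

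The eigenvalues of any $k\times k$ matrix can be paired with those of a normal matrix to within $2k-1$ times the norm of the difference [22]. Now $Z_1+iZ_2={\rm tr}\,P\beta$ is the sum of $m$ eigenvalues of $\beta_1$. With (5.5), this puts $X_1+iX_2$ within $C_k\varepsilon$ of the mean of $m$ of the $z_j$. The choice of the $x_3$ direction was arbitrary, so $d\le C_k\varepsilon$. This is (5.4).

## 6 Discussion

We have shown that, for maximal symmetry breaking, string webs give the range of the electric charge of classical $SU(N)$ dyons, up to closure. The proof also explains the bent strings seen in [11]. The convexity of $\Lambda_l$ says that neighboring strands are pulled together by a continuous distribution of fundamental strings, and these can always be traded for finitely many straight ones.

For $N\ge4$, the result is stronger than the linear constraints (2.8), because $\cal W$ need not be convex. As an illustration, take the $(1,1,1)$ case with $s_I=(0,1,2,3)$ and $a_I=(0,3,1,0)$. By (4.3), the allowed values of $(Q_1,-Q_3)$ fill the triangle with vertices $(0,0)$, $(\frac12,1)$, $(2,1)$ and the triangle with vertices $(2,1)$, $(3,1)$, $(3,\frac32)$. These meet at a single point.

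Some questions remain. We have not decided which charges in the nowhere dense remainder of $\cal W$ are attained at finite separation. For non-maximal breaking we have the sharp bound (2.10) and, in $SU(3)$, the confinement bound (5.4), but not the analogue of (4.1). The Nahm argument is specific to unitary groups. Finally, the results are classical, and they do not count the quantum states which a given web supports.

## References

[1] K. Lee and P. Yi, *Dyons in N=4 supersymmetric theories and three-pronged strings*, hep-th/9804174.

[2] O. Bergman, *Three-pronged strings and 1/4 BPS states in N=4 super-Yang-Mills theory*, hep-th/9712211.

[3] O. Bergman and B. Kol, *String webs and 1/4 BPS monopoles*, hep-th/9804160.

[4] K. Hashimoto, H. Hata and N. Sasakura, hep-th/9803127 and hep-th/9804164; T. Kawano and K. Okuyama, hep-th/9804139.

[5] D. Tong, *A note on 1/4-BPS states*, hep-th/9902005.

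[6] D. Bak, C. Lee, K. Lee and P. Yi, hep-th/9906119; M. Stern and P. Yi, *Counting Yang-Mills dyons with index theorems*, hep-th/0005275.

[7] K. Lee, *Massless monopoles and multipronged strings*, hep-th/9903095.

[8] C. J. Houghton and K. Lee, *Nahm data and the mass of 1/4-BPS states*, hep-th/9909218.

[9] P. C. Argyres and K. Narayan, *String webs from field theory*, hep-th/0101114; K. Narayan, arXiv:0712.3625.

[10] E. J. Weinberg and P. Yi, hep-th/0609055; G. W. Moore, A. B. Royston and D. Van den Bleeken, *Semiclassical framed BPS states*, arXiv:1512.08924.

[11] K. Hashimoto, *String junction from worldsheet gauge theory*, hep-th/9808185.

[12] A. Jaffe and C. H. Taubes, *Vortices and Monopoles*, Birkhäuser (1980); C. H. Taubes, Commun. Math. Phys. 80 (1981) 343.

[13] A. Beurling and J. Deny, *Dirichlet spaces*, Proc. Natl. Acad. Sci. USA 45 (1959) 208.

[14] G. Bouchitté, O. Mattei, G. W. Milton and P. Seppecher, *On the forces that cable webs under tension can support and how to design cable webs to channel stresses*, arXiv:1810.12421.

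[15] A. Schrijver, *Theory of Linear and Integer Programming*, Wiley (1986), chapter 19.

[16] J. Hurtubise and M. K. Murray, *On the construction of monopoles for the classical groups*, Commun. Math. Phys. 122 (1989) 35.

[17] S. Jarvis, *Euclidean monopoles and rational maps*, Proc. London Math. Soc. 77 (1998) 170. The combined statement is Theorem 3.4 of R. Bielawski, hep-th/9801092.

[18] N. J. Hitchin, *On the construction of monopoles*, Commun. Math. Phys. 89 (1983) 145.

[19] A. S. Dancer, *Nahm's equations and hyperkähler geometry*, Commun. Math. Phys. 158 (1993) 545.

[20] B. Charbonneau and Á. Nagy, *On the construction of monopoles with arbitrary symmetry breaking*, arXiv:2205.15246.

[21] P. Henrici, Numer. Math. 4 (1962) 24.

[22] R. Bhatia, *Matrix Analysis*, Springer (1997), chapter VI.
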